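\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\N}{\mathbf N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\mathbin{\mathring\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Universality of weak solutions]{Universality of weak solutions to the 3D Navier--Stokes and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous flow on a separable metric space embeds into the finite energy weak solutions of the unforced Navier--Stokes equations on the flat three dimensional torus, and likewise for the Euler equations. For compact flows, the kinetic energy and finitely many Fourier modes can be prescribed. With additive noise, every filtered measure preserving extension of the noise is realized by a stationary solution, and the mixing stationary solutions are dense among all stationary solutions. The results hold for fractional dissipation of every order below the Lions exponent $5/4$. The embedding theorem is false above it. The proofs use a convex integration scheme without oscillations in time, which commutes with a given flow.
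\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

We consider on $\T^3=\R^3/\mathbb Z^3$ the system
\begin{equation}\label{eq}
du+Au\,dt+\PP\dv(u\otimes u)\,dt=dB,\qquad A=\nu(-\Delta)^\alpha .
\end{equation}
Here $\nu\ge0$, $\PP$ is the projection onto the space $L^2_\sigma$ of divergence free fields of mean zero, and $B$ is a trace-class Wiener process in $L^2_\sigma$, possibly zero. The case $\nu>0$, $\alpha=1$ is the Navier--Stokes system, and $\nu=0$ is the Euler system.

Weak solutions of finite energy are not unique, see \cite{DLS,BV} and, for $\alpha<5/4$, \cite{LT,BCV}. We ask how much dynamics they contain.
\begin{enumerate}
\item[(i)] Which flows occur as invariant sets of the unforced equations?
\item[(ii)] Which measure preserving systems occur as stationary solutions?
\item[(iii)] How are the ergodic solutions situated among all stationary solutions?
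\end{enumerate}
Question (i) is the universality problem raised by Tao \cite{T1,T2}, posed here for weak solutions. The closest results known to us are the following.
\begin{itemize}
\item Large classes of finite dimensional systems, including chaotic and Turing complete ones, embed into the smooth Euler dynamics \cite{T1,TdL,CMP}. The fluid then lives on a Riemannian manifold of high dimension that depends on the system.
\item The simplest invariant sets are steady states. Nonzero steady Navier--Stokes flows in $L^2$ were found by Luo \cite{Luo} in dimensions $d\ge4$, and recently by Zhao \cite{Z} for $d=3$. See also \cite{CH,F}.
\item Hofmanov\'a, Zhu and Zhu \cite{HZZ} constructed infinitely many ergodic stationary solutions of the stochastic Navier--Stokes and Euler equations. These are extreme points obtained from the Krein--Milman theorem and are told apart by their mean energy. Their dynamics is not identified.
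\item For suitably non-degenerate noise, the Markov solutions of Leray type studied in \cite{DD,Rom} each have a single invariant measure, which is mixing.
\end{itemize}

\subsection{Main results}

We answer the three questions in the class $C(\R;L^2_\sigma)$. Unless stated otherwise,
\[
\nu\ge0,\qquad 0<\alpha<5/4 .
\]
A \emph{weak solution} is a path $u\in C(\R;L^2_\sigma)$ such that, for all $s<t$ and all smooth $\psi\in L^2_\sigma$,
\[
\langle u(t)-u(s),\psi\rangle+\int_s^t\big(\langle u,A\psi\rangle-\langle u\otimes u,\nabla\psi\rangle\big)\,dr=\langle B(t)-B(s),\psi\rangle .
\]

\begin{definition}
Let $(\Phi_t)_{t\in\R}$ be a jointly continuous flow on a metric space $X$. An \emph{embedding} of this flow is a map $\Psi:X\to L^2_\sigma$ which is a homeomorphism onto its image, such that $t\mapsto\Psi(\Phi_t\xi)$ is a weak solution of \eqref{eq} with $B=0$ for every $\xi\in X$.
\end{definition}

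\begin{theorem}\label{th1}
Every continuous flow on a separable metric space has an embedding.

Suppose moreover that $X$ is compact. Let $H\subset L^2_\sigma$ be spanned by finitely many Fourier modes, and let $\Psi_0:X\to H$ be continuous with a continuous derivative along the flow. Then there is $e_0>0$ such that for every continuous $e:X\to[e_0,\infty)$ there is an embedding with
\[
P_H\Psi=\Psi_0,\qquad \|\Psi\|_{L^2}^2=e .
\]

If instead $\nu>0$ and $\alpha>5/4$, every embedding of a compact flow has image $\{0\}$.
\end{theorem}

No assumption is made on rest points, periods or dimension. The hypothesis on $\Psi_0$ is necessary, since the equation gives every Fourier coefficient of $\Psi$ a continuous derivative along the flow. As an example, take any smooth ODE on $H$, such as a closure model for the low modes, and any compact invariant set $X\subset H$. With $\Psi_0$ the inclusion, we get a continuous graph over $X$ consisting of exact solutions whose low modes obey that ODE.

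We turn to (ii) and (iii). A \emph{stationary solution} is a pair $(u,B)$ on a filtered probability space with the following properties. The process $u$ is adapted and is almost surely a weak solution. For $s<t$, the increment $B(t)-B(s)$ is known at time $t$ and independent of the past at time $s$. We have $\E\sup_{[0,1]}\|u\|_{L^2}^2<\infty$. Finally, the law of $(u,B)$ on $C(\R;L^2_\sigma)^2$ is invariant under the shifts
\[
(u,B)\mapsto\big(u(t+\cdot),\,B(t+\cdot)-B(t)\big).
\]
The solution is called ergodic or mixing if these shifts are.

\begin{definition}
A \emph{stationary basis} consists of a standard probability space $(\Omega,\cF,\mathbf P)$, a measurable measure preserving flow $(\theta_t)$, a complete increasing filtration $\cF_t=\theta_t^{-1}\cF_0$, and a two-sided trace-class Wiener process $B$. We require that $B(t)\circ\theta_s=B(t+s)-B(s)$, and that for $s<t$ the increment $B(t)-B(s)$ is $\cF_t$-measurable and independent of $\cF_s$.
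\end{definition}

\begin{theorem}\label{th2}
On every stationary basis there is a stationary solution with $u(t)=u(0)\circ\theta_t$ such that $u(0)$ generates $\cF_0$ up to null sets. In particular, if the $\cF_t$ generate $\cF$, the shift on the paths of $(u,B)$ is isomorphic to $(\Omega,\mathbf P,\theta_t)$.
\end{theorem}

Conversely, every stationary solution defines a stationary basis on its path space. So Theorem~\ref{th2} determines all isomorphism types that occur. For $B=0$, every measure preserving flow on a standard space occurs. For general $B$, the product of such a flow with the shift of the noise occurs. Circle rotations then give uncountably many pairwise non-isomorphic ergodic solutions which are not weakly mixing, however non-degenerate the noise is.

\begin{theorem}\label{th3}
The law of every stationary solution is a weak limit on $C(\R;L^2_\sigma)^2$ of laws of mixing stationary solutions with the same noise covariance.
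\end{theorem}

These are results about weak solutions. We obtain no regularity beyond $C(\R;L^2_\sigma)$ and no Leray energy inequality. We do not settle the universality problem for smooth solutions, and we do not treat the endpoint $\alpha=5/4$.

Let us comment on the proofs. An equivariant construction must also work at a rest point of the flow, so it cannot oscillate in time. This excludes the intermittent waves and jets of \cite{BV,LT,BCV}. For $\nu>0$ and $\alpha>1/2$ we instead concentrate the Reynolds stress near finitely many points and add the Stokes flow which it drives. Thus the dissipation is inverted rather than treated as an error. For stresses of the form $\zeta\otimes\zeta$, the quadratic self-interaction of this Stokes flow has a favourable sign and removes a fixed fraction of the stress. The flow has finite energy exactly when $\alpha<5/4$. A related use of the Stokes response to a concentrated flux, in two transverse variables, is the logarithmic Mikado flow of \cite{Z}. In the stochastic case we measure errors by expectations of local suprema in time, following \cite{CDZ,HZZ}. This allows large errors on rare events, which is what Theorem~\ref{th3} needs.

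\subsection*{Organization of the paper}
Section~\ref{s2} sets up a common notation for the topological and the stochastic case. Section~\ref{s3} contains the iteration. Theorem~\ref{th1} is proved in Section~\ref{s4}, and Theorems~\ref{th2} and~\ref{th3} in Section~\ref{s5}. The building blocks are constructed in Appendix~\ref{app}.

\section{Notations}\label{s2}

\subsection{Function spaces}
We write $\|\cdot\|_p$ for the norm of $L^p(\T^3)$ and $v\ot w$ for the trace-free part of $v\otimes w$. We fix an orthonormal basis of $L^2_\sigma$ made of real \emph{Fourier modes} $\sqrt2a\cos(2\pi k\cdot x)$ and $\sqrt2a\sin(2\pi k\cdot x)$ with $a\perp k$.

Let $\cR$ be the inverse divergence of \cite{DLS}. It is a Fourier multiplier of order $-1$ with integrable kernel. Its values are symmetric trace-free matrices, and $\dv\cR f=f$ if $f$ has mean zero.

For a symmetric trace-free matrix $R$ put
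\[
|R|_*=-3\lambda_{\min}(R).
\]
This function is convex and positively homogeneous, and $|R|\le|R|_*\le3|R|$. For a matrix field we write $\|R\|_*=\int_{\T^3}|R|_*$. For a unit vector $\zeta$ let $M_\zeta=\zeta\otimes\zeta-\frac13\mathrm{Id}$, so that $|M_\zeta|_*=1$. If $|R|_*=1$, then $R+\frac13\mathrm{Id}$ is nonnegative with trace one. Hence $R$ is a convex combination of three matrices $M_\zeta$. We call $\zeta$ \emph{rational} if it is parallel to a vector of $\mathbb Z^3$.

\subsection{Processes}
We work in one of two settings. Let $Y$ be a separable Banach space.
\begin{itemize}
\item[(T)] A continuous flow on a compact metric space $X$ is given, and $B=0$. A $Y$-valued \emph{process} is a continuous map $F:X\to Y$, with paths $F(t)=F\circ\Phi_t$. For a process $f\ge0$ we set $\N[f]=\max_Xf$.
\item[(P)] A stationary basis is given. A $Y$-valued \emph{process} is an $\cF_0$-measurable $F:\Omega\to Y$ such that $F(t)=F\circ\theta_t$ has a continuous modification. For a process $f\ge0$ we set $\N[f]=\E\sup_{0\le t\le1}f(t)$.
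\end{itemize}
In both cases $\N$ is monotone and sublinear, and $\N[fg]^2\le\N[f^2]\N[g^2]$. Inequalities between processes are understood at all times, for every $\xi$ or for almost every $\omega$.

A process $F$ is \emph{regular} if, for every $m$, both $F$ and its time derivative are $C^m(\T^3)$-valued processes bounded by a constant.

\section{Convex integration along a flow}\label{s3}

An \emph{approximate solution} is a pair $(u,R)$, where $u$ is an $L^2_\sigma$-valued process and $R$ is a symmetric trace-free $L^1$-valued process, such that $\N[\|u\|_2^2+\|R\|_*]<\infty$ and, in the weak sense,
\begin{equation}\label{approx}
du+Au\,dt+\PP\dv(u\otimes u+R)\,dt=dB .
\end{equation}
In setting (T) we also require $u$ to be regular.

One step of the iteration does three things. It reduces the stress, it raises the energy by a controlled amount, and it records a given function in a new Fourier mode.

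\begin{proposition}\label{prop}
There are constants $0<c<1\le C$, depending only on $\nu$ and $\alpha$, with the following property. Let $(u,R)$ be an approximate solution and let $H$ be spanned by finitely many Fourier modes. Let $b\ge0$ be a bounded real process, let $f$ be a regular real process with $|f|\le1$, and let $\eta>0$. Put $r=\|R\|_*+b$.

Then there are an approximate solution $(u',R')$ and a process $\eps\ge0$ with $\N[\eps]\le\eta$, such that $u'-u$ is regular and orthogonal to $H$, and
\begin{gather}
\|R'\|_*\le(1-c)r+\eps,\qquad \|u'-u\|_2^2\le Cr+\eps,\label{it1}\\
cr-\eps\le\|u'\|_2^2-\|u\|_2^2\le Cr+\eps.\label{it2}
\end{gather}
Moreover, there are a Fourier mode $\psi\perp H$ and a number $\lambda>0$ such that
\begin{equation}\label{it3}
\big\|\lambda^{-1}\langle u',\psi\rangle-f\big\|\le\eta .
\end{equation}
The norm in \eqref{it3} is that of $C(X)$ in setting {\rm(T)} and that of $L^2(\Omega)$ in setting {\rm(P)}.
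\end{proposition}

We first deduce the statement needed in the stochastic case.

\begin{theorem}\label{corr}
In setting {\rm(P)}, let $(u_0,R_0)$ be an approximate solution with $\N[\|R_0\|_*]\le\rho$, where $\rho>0$. Then there is an $L^2_\sigma$-valued process $u$ solving \eqref{eq} such that $u(0)$ generates $\cF_0$ up to null sets and
\[
\N[\|u-u_0\|_2^2]\le C'\rho ,
\]
where $C'$ depends only on $\nu$ and $\alpha$.
\end{theorem}

\begin{proof}
Let the sets $E_i$, $i\ge1$, generate $\cF_0$ up to null sets. The functions
\[
m^2\int_{-1/m}^0\int_{-1/m}^0\mathbf 1_{E_i}\circ\theta_{s+s'}\,ds\,ds'
\]
are regular real processes with values in $[0,1]$. They converge to $\mathbf 1_{E_i}$ in $L^2(\Omega)$ as $m\to\infty$. List them in a sequence $(f_q)_{q\ge0}$ in which each occurs infinitely often.

Apply Proposition~\ref{prop} repeatedly with $b=0$, $f=f_q$ and $\eta=\eta_q=\frac c2(1-\frac c2)^q\rho$. At step $q$ let $H$ be the span of the modes $\psi_0,\dots,\psi_{q-1}$ produced so far. By induction,
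\[
\N[\|R_q\|_*]\le(1-\tfrac c2)^q\rho,\qquad
\N[\|u_{q+1}-u_q\|_2^2]\le(C+1)(1-\tfrac c2)^q\rho .
\]
By stationarity, $u_q$ converges in $L^2(\Omega;C([-T,T];L^2_\sigma))$ for every $T$. The limit $u$ is a process, it satisfies the stated bound, and it solves \eqref{eq}.

Later steps do not change the coefficient of $\psi_q$. Hence
\[
\|\lambda_q^{-1}\langle u(0),\psi_q\rangle-f_q\|_{L^2(\Omega)}\le\eta_q\to0 .
\]
Each function in our list is therefore an $L^2$-limit of functions of $u(0)$, and so is each $\mathbf 1_{E_i}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

We call a nonnegative process \emph{negligible} if its $\N$-value can be made arbitrarily small by the choices below, which are made in the order in which they appear.

\subsubsection{Choice of the Fourier mode}
There are modes $\psi$ of arbitrarily large frequency $k$ with
\[
\|\langle u,\psi\rangle\|\le\eta|k|^{-3/2}
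\]
in the norm of \eqref{it3}. In setting (T) this holds because $u$ is regular. In setting (P) it holds because $\sum_\psi\E\langle u,\psi\rangle^2<\infty$, whereas $\sum_{k\ne0}|k|^{-3}=\infty$.

Take such a mode $\psi\perp H$ with $|k|$ large, and put $\lambda=|k|^{-3/2}$ and $g_1=\lambda f\psi$. Then
\begin{equation}\label{g1}
\|g_1\|_2+\|\cR(\partial_tg_1+Ag_1)\|_1\le C_f|k|^{-3/2}+C_f|k|^{2\alpha-5/2},
\end{equation}
which is negligible since $\alpha<5/4$.

\subsubsection{Decomposition and mollification of the stress}
Let $\delta>0$. Cover the compact set $\{|R|_*=1\}$ by finitely many open balls of radius $\delta$ whose centres are convex combinations $\sum_{j=1}^J\lambda_{ij}M_{\zeta_j}$ with rational $\zeta_j$. We may assume that $\zeta_1,\zeta_2,\zeta_3$ is the standard basis, so that $M_{\zeta_1}+M_{\zeta_2}+M_{\zeta_3}=0$. Let $(\chi_i)$ be a subordinate Lipschitz partition of unity, and set
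\[
a_j^0=|R|_*\sum_i\lambda_{ij}\chi_i\big(R/|R|_*\big)+\tfrac b3\mathbf 1_{j\le3}.
\]
The first term, taken to be zero at $R=0$, is a Lipschitz function of $R$. So the $a_j^0$ are nonnegative $L^1$-valued processes, and
\[
\sum_j\int_{\T^3}a_j^0=r,\qquad \Big|R-\sum_ja_j^0M_{\zeta_j}\Big|\le\delta|R|_* .
\]

Let $\varrho_\tau$ be a standard spatial mollifier, $0<\tau<1$, and define
\[
a_j(t)=\tau+\frac1\tau\int_{-\tau}^0\min\{a_j^0(t+s),\tau^{-1}\}*\varrho_\tau\,ds .
\]
This formula uses only the past and commutes with the flow. Thus $a_j$ is a regular process, and $a_j\ge\tau$.

We have $\N[\|a_j-a_j^0\|_1]\to0$ as $\tau\to0$. In setting (T) this follows from the compactness of $X$. In setting (P) the convergence holds uniformly on $[0,1]$ along each path, by its continuity in $L^1$, and we apply dominated convergence. Put
\[
S=\sum_ja_jM_{\zeta_j},\qquad a=\sum_j\int_{\T^3}a_j .
\]
Choosing first $\delta$ and then $\tau$ small, we make $\|R-S\|_1+|a-r|$ negligible.

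\subsubsection{Construction of $u'$}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{pert}
There are constants $0<c<1\le C$, depending only on $\nu$ and $\alpha$, with the following property. Let $\zeta_1,\dots,\zeta_J$ be rational unit vectors. Let $a_1,\dots,a_J$ be regular scalar processes bounded below by a positive constant, and define $S$ and $a$ as above. For every $\eta'>0$ there are a regular $L^2_\sigma$-valued process $w$ and a symmetric trace-free $L^1$-valued process $F$ such that
\begin{equation}\label{perteq}
Aw+\PP\dv(w\otimes w+F-S)=0
\end{equation}
and
\[
\|F\|_*\le(1-c)a+\eta',\qquad ca-\eta'\le\|w\|_2^2\le Ca+\eta',\qquad \|w\|_1+\|\partial_tw\|_1\le\eta' .
\]
\end{lemma}

Take these $w$ and $F$ with $\eta'\le1$ small. With $H'=H\oplus\R\psi$, set
\[
g=g_1-P_{H'}w,\qquad u'=u+w+g .
\]
Then $u'-u$ is regular and orthogonal to $H$. Also $\langle u',\psi\rangle=\langle u,\psi\rangle+\lambda f$, which gives \eqref{it3}.

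\subsubsection{Definition and estimate of the new stress}
By \eqref{approx} and \eqref{perteq}, the pair $(u',R')$ solves \eqref{approx} with
\begin{align*}
R'={}&F+(R-S)-\cR\partial_tw-(u\ot w+w\ot u)\\
&-\cR(\partial_tg+Ag)-\big(u'\ot u'-(u+w)\ot(u+w)\big).
\end{align*}
We claim that the $L^1$-norms of all terms except $F$ are negligible. This is already known for $R-S$, and it holds for $\cR\partial_tw$ because $\cR$ is bounded on $L^1$.

For every $L>0$,
\begin{equation}\label{cross}
\big\||u|\,|w|\big\|_1\le\|(|u|-L)_+\|_2\|w\|_2+L\eta' .
\end{equation}
Here $\|w\|_2$ is bounded by a constant independent of $\eta'$. Moreover $\N[\|(|u|-L)_+\|_2]\to0$ as $L\to\infty$, again by compactness or dominated convergence. Choosing $L$ large and then $\eta'$ small makes \eqref{cross} negligible.

The space $H'$ is finite dimensional, so $P_{H'}w$ and its time derivative are $O(\eta')$ in every spatial norm. Together with \eqref{g1}, this shows that $\|g\|_2$ and $\|\cR(\partial_tg+Ag)\|_1$ are negligible. The last term of $R'$ is bounded in $L^1$ by $2\|u+w\|_2\|g\|_2+\|g\|_2^2$. This is negligible too, since $\N[\|w\|_2^2]\le C(\N[r]+1)+1$ for all sufficiently good choices of the parameters.

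The same estimates show that $\|u'-u\|_2^2$ and $\|u'\|_2^2-\|u\|_2^2$ both differ from $\|w\|_2^2$ by negligible amounts. Since $|a-r|$ is negligible, \eqref{it1} and \eqref{it2} follow from Lemma~\ref{pert}. \qed

\section{Embeddings of continuous flows}\label{s4}

\begin{proof}[Proof of Theorem~\ref{th1}]
\emph{Compact flows.} We work in setting (T) and start from
\[
u_0=\Psi_0,\qquad R_0=-u_0\ot u_0-\cR(\partial_tu_0+Au_0).
\]
Let $\kappa=c/(2C)$ and $e_0=1+\max_X(\|u_0\|_2^2+\kappa^{-1}\|R_0\|_*)$.

Choose countably many continuous functions $h_i:X\to[-1,1]$ which separate points. Their averages $m\int_{-1/m}^0h_i\circ\Phi_s\,ds$ are regular and also separate points. List these averages in a sequence $(f_q)$ in which each occurs infinitely often.

We construct approximate solutions $(u_q,R_q)$ such that
\begin{equation}\label{gap}
G_q:=e-\|u_q\|_2^2>0,\qquad \|R_q\|_*\le\kappa G_q .
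\end{equation}
This holds for $q=0$. Given $(u_q,R_q)$, apply Proposition~\ref{prop} with $f=f_q$, with $b=\kappa G_q-\|R_q\|_*$, and with the span of $H$ and $\psi_0,\dots,\psi_{q-1}$. Then $r=\kappa G_q$, and
\begin{gather*}
\|R_{q+1}\|_*\le(1-c)\kappa G_q+\eta_q,\\
(1-\tfrac c2)G_q-\eta_q\le G_{q+1}\le(1-c\kappa)G_q+\eta_q .
\end{gather*}
Choose $\eta_q\le2^{-q}$ small compared with $\min_XG_q>0$. Then \eqref{gap} holds at level $q+1$, and
\[
G_{q+1}\le(1-\tfrac{c\kappa}2)G_q,\qquad \|u_{q+1}-u_q\|_2^2\le G_q .
\]

It follows that $u_q$ converges in $C(X;L^2_\sigma)$ to some $\Psi$, and that $R_q\to0$ in $C(X;L^1)$. So the paths of $\Psi$ are weak solutions, $P_H\Psi=\Psi_0$ and $\|\Psi\|_2^2=e$.

By \eqref{it3} we have $|\lambda_q^{-1}\langle\Psi,\psi_q\rangle-f_q|\le2^{-q}$. If $\Psi(\xi)=\Psi(\xi')$, then $|f_q(\xi)-f_q(\xi')|\le2^{1-q}$ for all $q$. Every function in our list occurs infinitely often, so $\xi=\xi'$. Being continuous and injective on a compact space, $\Psi$ is a homeomorphism onto its image.

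\emph{Separable flows.} It suffices to embed the flow into a compact one. This is classical, in the manner of Bebutov, and we recall the argument. Let $(\xi_i)$ be dense in $X$, let $h_i=\min\{1,d(\cdot,\xi_i)\}$, and put
\[
f_{im}(\xi)(t)=m\int_0^{1/m}h_i(\Phi_{t+s}\xi)\,ds .
\]
The $m$-Lipschitz functions $\R\to[0,1]$ form a compact metrizable space under locally uniform convergence, on which translation is a continuous flow. The map $\xi\mapsto(f_{im}(\xi))_{i,m}$ into the product of these spaces is continuous and equivariant.

Suppose that $f_{im}(\xi^n)(0)\to f_{im}(\xi)(0)$ for all $i,m$, and let $0<\delta<1$. Choose $i$ with $d(\xi,\xi_i)<\delta$, and then $m>1/\delta$ with $f_{im}(\xi)(0)<\delta$. For large $n$ there is $s_n\in[0,\delta]$ with $d(\Phi_{s_n}\xi^n,\xi)<2\delta$. Since the flow is continuous at $(0,\xi)$ and $\delta$ is arbitrary, $\xi^n\to\xi$. Hence the map is a homeomorphism onto its image.

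\emph{The case $\nu>0$, $\alpha>5/4$.} Plancherel's theorem gives
\[
\|e^{-tA}\PP\dv F\|_2\lesssim t^{-5/(4\alpha)}\|F\|_1 ,
\]
and the singularity at $t=0$ is integrable. By Duhamel's formula and Gronwall's lemma, weak solutions in $L^\infty_{\rm loc}L^2$ are determined by their initial values. They therefore coincide with the Galerkin solutions of Lions \cite{Lions}, and satisfy
\[
\|u(t)\|_2\le e^{-\nu(2\pi)^{2\alpha}(t-s)}\|u(s)\|_2\qquad(s<t).
\]
Letting $s\to-\infty$, we see that a solution bounded on $\R$ vanishes.
\end{proof}

\section{Stationary solutions}\label{s5}

On a stationary basis, let
\[
z(t)=\int_{-\infty}^te^{-(t-s)(1+A)}\,dB(s),\qquad\text{so that}\quad dz+Az\,dt=dB-z\,dt .
\]
The semigroup is contractive and $B$ is trace class. Hence $z$ has continuous paths in $L^2_\sigma$, and $\N[\|z\|_2^2]<\infty$, see \cite[Chapter~6]{DZ}. This includes the case $\nu=0$.

\begin{proof}[Proof of Theorem~\ref{th2}]
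Apply Theorem~\ref{corr} to the approximate solution $(z,\cR z-z\ot z)$. The path map is equivariant. If the $\cF_t$ generate $\cF$, then this map generates $\cF$ as well. An equivariant map between standard spaces with this property is an isomorphism modulo null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We concatenate long independent pieces of the given solution $(u,B)$, as is customary for systems with specification \cite{Sig}, and then remove the errors made at the junctions.

\emph{Step 1: the basis.} Let $(\tau_j)$ be a Poisson process on $\R$ of intensity $\delta\le1$. Mark each point with an independent copy $(u^j,B^j)$ of $(u,B)|_{[0,\infty)}$. Let $\theta_t$ be translation on the space of marked configurations. This flow is mixing.

Let $\cF_t$ be the completed $\sigma$-field generated by the points $\tau_j\le t$ and by their marks restricted to $[0,t-\tau_j]$. For $\tau_j\le t<\tau_{j+1}$ set
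\[
y(t)=u^j(t-\tau_j),\qquad d\tilde B(t)=dB^j(t-\tau_j),
\]
and normalize $\tilde B(0)=0$. Conditionally on all the points, $\tilde B$ has the law of $B$ and its increments after time $s$ are independent of $\cF_s$. We therefore have a stationary basis, and $\tilde B$ is independent of the points. Let $z$ be the process defined above, now driven by $\tilde B$.

With $d_j=y(\tau_j)-y(\tau_j-)$ and $D=\sum_jd_j\delta_{\tau_j}$, we have in distributions
\begin{equation}\label{yz}
\partial_t(y-z)+A(y-z)+\PP\dv(y\otimes y)=z+D .
\end{equation}

\emph{Step 2: an approximate solution.} Write $F^\ell$ for the space-time mollification of $F$ at scale $\ell<1$, with a time kernel that uses only the past. Mollifying \eqref{yz}, we find that
\begin{align*}
u_0&=z+(y-z)^\ell,\\
R_0&=(y\ot y)^\ell-u_0\ot u_0+\cR\big(z-z^\ell-D^\ell\big)
\end{align*}
solve \eqref{approx} with the noise $\tilde B$. Both are adapted, equivariant and continuous in time. Put
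\[
Z=\sup_{[0,1]}\big(\|R_0\|_*+\|u_0-y\|_2^2\big),
\]
and let $n$ be the number of points in $[-1,1]$.

Conditionally on $n=0$, the path $y|_{[-1,1]}$ has the law of $u|_{[-1,1]}$, by the stationarity of $u$. On this event $D^\ell=0$ on $[0,1]$. The paths of $y$ and $z$ are continuous in $L^2$, and their laws do not depend on $\delta$. Estimating the contributions of $y$ and $z$ separately, we obtain from dominated convergence that
\[
\E[Z\mathbf 1_{n=0}]\to0\quad\text{as }\ell\to0,\text{ uniformly in }\delta .
\]

In general,
\[
Z\le C_\ell(1+n)\Big(1+\sup_{[-1,1]}\big(\|y\|_2^2+\|z\|_2^2\big)\Big).
\]
Conditionally on the points, the last factor has expectation $O(1+n)$, because $y$ consists of $n+1$ pieces of stationary paths. Consequently
\[
\E[Z\mathbf 1_{n\ge1}]\le C_\ell'\,\E[(1+n)^2\mathbf 1_{n\ge1}]\le C_\ell''\delta .
\]
Choosing first $\ell$ and then $\delta$ small, we make $\E Z$ arbitrarily small.

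\emph{Step 3: conclusion.} Theorem~\ref{corr} gives a stationary solution $(\tilde u,\tilde B)$ on this basis for which $\E\sup_{[0,1]}\|\tilde u-y\|_2^2$ is arbitrarily small. It is a factor of a mixing flow and is therefore mixing.

Fix $T$. With probability $e^{-2\delta T}$ there is no point in $[-T,T]$, and conditionally on this event $(y,\tilde B)|_{[-T,T]}$ has the law of $(u,B)|_{[-T,T]}$. By stationarity, $\E\sup_{[-T,T]}\|\tilde u-y\|_2^2$ is also arbitrarily small. The laws of $(\tilde u,\tilde B)$ thus converge to that of $(u,B)$ along a suitable sequence of parameters.
\end{proof}

\appendix
\section{Building blocks}\label{app}

We prove Lemma~\ref{pert}. In both constructions $w(t)$ and $F(t)$ are fixed functions of $a_1(t),\dots,a_J(t)$, so they are processes in either setting. Implicit constants may depend on the $\zeta_j$ and on the bounds for the $a_j$. They do not depend on $t$, $\xi$ or $\omega$, and all terms $o(1)$ are uniform in these variables.

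\subsection{The case $\nu>0$, $1/2<\alpha<5/4$}

Put $\gamma=4-2\alpha\in(3/2,3)$. The symbol of $-A^{-1}\PP\dv$ is homogeneous of degree $1-2\alpha$. On $\R^3$ this operator is therefore convolution with a kernel $K_0$ which is homogeneous of degree $-\gamma$ and smooth away from the origin.

Let $K$ be its kernel on $\T^3$. Then $K-K_0$ is bounded on $[-\frac12,\frac12]^3$. To see this, split the symbol with a smooth cutoff supported in $|k|<1/2$ and equal to one near the origin. The inner part is integrable. The outer part has a kernel which decays rapidly at infinity, and by Poisson summation its periodization is $K$.

\begin{lemma}\label{seed}
There are $c_0,c_1>0$ with the following property. For every unit vector $\zeta$ there is a symmetric trace-free field $\Sigma\in C_c^\infty(\R^3)$ such that $V=K_0*\Sigma$ satisfies
\[
\int_{\R^3}\Sigma=M_\zeta,\qquad \int_{\R^3}|\Sigma-V\ot V|_*\le1-c_0,\qquad \int_{\R^3}|V|^2=c_1 .
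\]
\end{lemma}

\begin{proof}
By rotation invariance it suffices to treat one $\zeta$. Let $\sigma\in C_c^\infty(\R^3)$ be a radial probability density, and let $V_0=K_0*(\sigma M_\zeta)$. This field is smooth and $O(|x|^{-\gamma})$. It belongs to $L^2$ because $\gamma>3/2$.

Let $\vartheta$ be the angle between $k$ and $\zeta$. The Fourier transform of $V_0$ is a nonzero radial function times
\[
\cos\vartheta\,\big(\zeta-\cos\vartheta\,k/|k|\big).
\]
The spherical means of $\cos^2\vartheta\sin^2\vartheta$ and $\cos^2\vartheta\sin^4\vartheta$ are $\frac2{15}$ and $\frac8{105}$. Hence $\int(V_0\cdot\zeta)^2=\frac47\int|V_0|^2$. Since $V_0$ is symmetric about the axis $\zeta$,
\[
\int_{\R^3}V_0\ot V_0=\tfrac5{14}\|V_0\|_{L^2(\R^3)}^2M_\zeta .
\]
This positive sign is the source of the gain. Choose a radial cutoff $0\le\chi\le1$ of compact support, equal to one on so large a ball that
\[
\int\chi\,V_0\ot V_0=\beta M_\zeta\quad\text{with }\beta>0,\qquad 3\int(1-\chi)|V_0|^2\le\beta/4 .
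\]

For small $s>0$ let
\[
\Sigma=s\sigma M_\zeta+s^2\chi\,V_0\ot V_0 .
\]
Then $\int\Sigma=(s+\beta s^2)M_\zeta$ and $V=sV_0+O(s^2)$ in $L^2$. Consequently
\[
\Sigma-V\ot V=s\sigma M_\zeta-s^2(1-\chi)V_0\ot V_0+O(s^3)\quad\text{in }L^1 .
\]
For $s$ small enough, $\int|\Sigma-V\ot V|_*\le s+\beta s^2/2$, which is strictly less than $s+\beta s^2$.

It remains to normalize. The rescaling
\begin{equation}\label{scale}
\Sigma_\rho(x)=\rho^{2-4\alpha}\Sigma(x/\rho),\qquad V_\rho(x)=\rho^{1-2\alpha}V(x/\rho)
\end{equation}
preserves the relation $V=K_0*\Sigma$ and multiplies each of the three integrals by $\rho^{5-4\alpha}$. Choose $\rho$ so that $\int\Sigma_\rho=M_\zeta$.
\end{proof}

Divide $\T^3$ into cubes $Q$ of side $1/n$. In each cube place $J$ disjoint balls $B_{Qj}$ with centres $x_{Qj}$ and radius $c_J/n$. Put
\[
\mu_{Qj}=\int_Qa_j\simeq n^{-3},\qquad \rho_{Qj}=\mu_{Qj}^{1/(5-4\alpha)} .
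\]
Since $0<5-4\alpha<3$, we have $n\rho_{Qj}=o(1)$ as $n\to\infty$.

Let $\Sigma_{Qj}$ and $V_{Qj}$ be the fields of Lemma~\ref{seed} for $\zeta_j$, rescaled by \eqref{scale} with $\rho=\rho_{Qj}$ and centred at $x_{Qj}$. For large $n$, the support of $\Sigma_{Qj}$ lies in the ball $\frac12B_{Qj}$ with the same centre and half the radius. Moreover,
\begin{equation}\label{tail}
|V_{Qj}(x)|\lesssim n^{-3}|x-x_{Qj}|^{-\gamma},\qquad \int_{\R^3\setminus B_{Qj}}|V_{Qj}|^2=o(1)\mu_{Qj}.
\end{equation}
Define
\[
\bar\Sigma=\sum_{Q,j}\Sigma_{Qj},\qquad w=K*(\bar\Sigma-S),\qquad F=\bar\Sigma-w\ot w .
\]
Then \eqref{perteq} holds, and $w$ is regular for each fixed $n$.

\emph{Estimates in $L^1$.} The field $\bar\Sigma-S$ has integral zero over every cube at all times. Hence so does its time derivative. Both are bounded in $L^1$ uniformly in $n$, because $|\partial_t\rho_{Qj}|\lesssim\rho_{Qj}$. If a field $D$ has integral zero over every cube, then
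\[
\|K*D\|_1\lesssim\|D\|_1\sup_{|h|\le\sqrt3/n}\|K(\cdot+h)-K\|_1 .
\]
As $K\in L^1$, we obtain $\|w\|_1+\|\partial_tw\|_1=o(1)$.

\emph{Estimates in $L^2$.} Let $\tilde w=\sum_{Q,j}\mathbf 1_{B_{Qj}}V_{Qj}$. By \eqref{tail}, $\|\tilde w\|_1\lesssim n^{\gamma-3}=o(1)$.

We claim that $w-\tilde w$ is bounded in $L^\infty$ uniformly in $n$. The term $K*S$ is bounded. If $x\in B_{Qj}$, then $|K*\Sigma_{Qj}(x)-V_{Qj}(x)|\lesssim n^{-3}$, because $K-K_0$ is bounded. The balls not containing $x$ contribute at most a constant times
\[
\sum_{Q,j:\ x\notin B_{Qj}}n^{-3}\operatorname{dist}(x,x_{Qj})^{-\gamma}\lesssim1,
\]
since $\gamma<3$. This proves the claim, and therefore
\[
\|w-\tilde w\|_2^2\le\|w-\tilde w\|_\infty\|w-\tilde w\|_1=o(1).
\]

The balls are disjoint and $\sum_{Q,j}\mu_{Qj}=a$. Lemma~\ref{seed} and \eqref{tail} now give
\[
\|w\|_2^2=c_1a+o(1),\qquad
\|F\|_*\le\sum_{Q,j}\int_{B_{Qj}}|\Sigma_{Qj}-V_{Qj}\ot V_{Qj}|_*+o(1)\le(1-c_0)a+o(1).
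\]
Taking $n$ large proves Lemma~\ref{pert} in this case.

\subsection{The case $\nu=0$ or $\alpha\le1/2$}

Here we use the Mikado flows of \cite{DS}, concentrated as in \cite{MS,Luo}. Choose disjoint closed geodesics in $\T^3$ with directions $\zeta_j$. Given $\delta>0$, choose smooth functions $m_j$ supported in disjoint thin tubes around them, such that
\[
\zeta_j\cdot\nabla m_j=0,\qquad \int m_j=0,\qquad \int m_j^2=1,\qquad \|m_j\|_{3/2}\le\delta .
\]
For an integer $n$ put
\[
\tilde w=\sum_j\sqrt{a_j}\,m_j(nx)\,\zeta_j,\qquad w=\PP\tilde w,\qquad
h=\sum_j\big(m_j(nx)^2-1\big)(\zeta_j\cdot\nabla a_j)\,\zeta_j .
\]
Then $h=\dv(\tilde w\otimes\tilde w-\sum_ja_j\zeta_j\otimes\zeta_j)$. So \eqref{perteq} holds with
\[
F=\tilde w\ot\tilde w-w\ot w-\cR h-\cR Aw .
\]

The operator $\PP$ is bounded on $L^{3/2}$. So is $\cR A$, which vanishes or has order $2\alpha-1\le0$. Hence, uniformly in $n$,
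\[
\|w\|_1+\|\partial_tw\|_1+\|\cR Aw\|_1\lesssim\delta .
\]
Now fix $\delta$ and let $n\to\infty$. The fields $h$ and $\dv\tilde w$ are sums of products of a smooth amplitude and a function of mean zero oscillating at frequency $n$. They tend to zero in $H^{-1}$, and the mean of $\tilde w$ tends to zero as well. Therefore
\[
\|\cR h\|_2+\|w-\tilde w\|_2=o(1),\qquad \|\tilde w\|_2^2=a+o(1).
\]
It follows that $\|F\|_*\lesssim\delta+o(1)$ and $\|w\|_2^2=a+o(1)$. Choosing $\delta$ small and then $n$ large proves Lemma~\ref{pert} with $c=1/2$ and $C=1$. \qed

\end{document}
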